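\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{defi*}{Definition}
\newtheorem*{theoremthree}{Theorem 3}

\newcommand{\BR}{\mathbb R}
\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BS}{\mathbb S}
\newcommand{\BP}{\mathbb P}

\DeclareMathOperator{\NND}{NND}
\DeclareMathOperator{\nnd}{nnd}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Nearest Neighbors and Self-Crossings of Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A finite orbit segment of a rotation cuts the circle into arcs of at most three lengths. This is the Three Gap Theorem (see e.g.\ \cite{So}). Biringer and Schmidt \cite{BS} proved two Riemannian counterparts: a bound for orbits of isometries, and a rigidity theorem for surfaces whose geodesics behave like rotations. The second occupies most of their paper. Our main purpose is to give a short proof of it, which also removes their assumption of real-analyticity or positive curvature. We simplify the proof of the first as well.

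All manifolds below are smooth and connected. If $X$ is a finite set of at least two points in a Riemannian manifold, write
$$\nnd(x,X)=\min_{y\in X\setminus\{x\}}\dist(x,y),\qquad \NND(X)=\{\nnd(x,X)\mid x\in X\}.$$

\begin{thm}\label{iso}
Let $M^k$ be complete with $\Ric\geq-(k-1)a^2$, where $a\geq0$. If an isometry $I$ moves the point $p$, then for all $n\geq1$,
$$|\NND(\{I^i(p)\mid i=0,\ldots,n\})|\leq 1+3^k e^{(k-1)a\dist(p,I(p))}.$$
\end{thm}

This contains the bound in terms of dimension, sectional curvature and diameter in \cite[Theorem 1]{BS}, and for $a=0$ the bound $3^k+1$ in \cite[Corollary 1]{BS}. On flat tori, better constants are due to Haynes and Marklof \cite{HM} and to Shulga \cite{Sh}.

The rigidity theorem concerns the following notion from \cite{BS}.

\begin{defi*}[Bounded Geodesic Combinatorics]
We say that $M$ has \emph{$K$-bounded geodesic combinatorics} if $|\NND(X)|\leq K$ whenever $X=\{\gamma(0),\gamma(T),\ldots,\gamma(nT)\}$ for a geodesic $\gamma$, a step $T$ and an integer $n$. It has \emph{bounded geodesic combinatorics} if this holds for some $K$.
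\end{defi*}

An \emph{$SC$-metric} is one whose geodesics are all simple closed curves of one length.

\begin{thm}[Rigidity of Surfaces]\label{main}
A closed Riemannian surface with bounded geodesic combinatorics is a flat torus, a round $\BR\BP^2$, or $\BS^2$ with an $SC$-metric.
\end{thm}

In \cite[Theorem 2]{BS} the metrics on $\BS^2$ and $\BR\BP^2$ are identified only when they are real-analytic or positively curved, and the smooth case is left open. We know of no later proof. The argument there treats positive genus with asymptotic rays and theorems of Ga\u{\i}dukov and Innami. On the sphere it uses Warner's description of the conjugate locus, an a priori bound on least periods, a gluing of local period functions, and analytic continuation. None of these is needed here.

We use the hypothesis only to bound self-crossings. Call a tangent vector $\gamma'(s)$ of a unit speed geodesic $\gamma:\BR\to M$ a \emph{crossing vector} if $\gamma(t)=\gamma(s)$ and $\gamma'(t)\neq\gamma'(s)$ for some $t$. Say that $M$ has \emph{bounded crossings} if the number of crossing vectors of a geodesic is bounded independently of the geodesic. Theorem \ref{main} will follow from the next result, which was suggested in \cite[\S4.1]{BS}.

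\begin{thm}\label{cross}
A closed Riemannian surface with bounded crossings is a flat torus, a round $\BR\BP^2$, or $\BS^2$ with an $SC$-metric.
\end{thm}

The main observation is that near a geodesic segment with conjugate points, \emph{any two} geodesic segments cross. Hence no geodesic can pass by more than a bounded number of times without closing up, and the return map of a closed geodesic with conjugate points has finite order. A connectedness argument then makes the whole geodesic flow periodic.

\vskip 10pt

\textbf{Attributions.} The separation argument in Section \ref{isosec} is that of \cite[Lemma 1]{BS}, whose authors credit an idea of Vijay \cite{Vi}; only the volume count is different. Lemma \ref{count} is essentially \cite[Lemma 7]{BS}. We keep their idea of sampling a geodesic finely, but compute the distances by Dirichlet approximation in place of their perturbation argument. Lemma \ref{visits} is a uniform version of ideas in \cite[Lemmas 9 and 10]{BS}, and the first variation formula is used in Lemma \ref{local} as in \cite[Lemma 11]{BS}. Recurrence is also combined with persistence of crossings in \cite{GK}. The averaging trick in Section \ref{surfsec} is the one from Bochner's linearization theorem \cite{Bo}, and the facts about isometries of constant displacement proved there are classical.

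\section{Orbits of Isometries and Volume Comparison}\label{isosec}

This section is independent of the others. Balls of a given radius centered on one orbit all have the same volume, so they can be counted directly in $M$. This avoids the transfer of a packing to a model space by Toponogov's theorem.

\begin{proof}[Proof of Theorem \ref{iso}]
Put $x_i=I^i(p)$, $\delta_i=\dist(p,x_i)$ and $X=\{x_0,\ldots,x_n\}$. Decreasing $n$ without changing $X$, we may assume that these points are distinct. Let $h=\lceil n/2\rceil$ and $r=\min\{\delta_1,\ldots,\delta_h\}$. Since $\dist(x_i,x_j)=\delta_{|i-j|}$,
$$\nnd(x_i,X)=\min\{\delta_j\mid 1\leq j\leq\max(i,n-i)\}.$$
This is either $r$, or $\delta_j$ for some $j$ in $A=\{j\mid h<j\leq n,\ \delta_j<r\}$. Indices in $A$ differ by less than $h$, so the balls $B(x_j,r/2)$, $j\in A$, are disjoint. They lie in $B(p,3r/2)$ and are isometric to $B(p,r/2)$. Thus
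$$|\NND(X)|-1\leq|A|\leq\frac{\vol B(p,3r/2)}{\vol B(p,r/2)}\leq 3^ke^{(k-1)ar}.$$
The last step is the Bishop--Gromov inequality, combined when $a>0$ with $\sinh 3t\leq3e^{2t}\sinh t$ for $t\geq0$. Finally, $r\leq\delta_1$.
\end{proof}

\section{Bounded Crossings and Their Consequences}

In this section we reduce Theorem \ref{main} to Theorem \ref{cross}, and then study the geodesic flow locally. From now on $M$ is a closed surface, $\phi_t$ is the geodesic flow on the unit tangent bundle $SM$, and $\gamma_v$ is the geodesic with $\gamma_v'(0)=v$. A geodesic never satisfies $\gamma'(t)=-\gamma'(s)$, since then $\gamma(s+u)=\gamma(t-u)$ for all $u$ and $\gamma'$ would vanish at $(s+t)/2$. So crossing vectors come from transverse self-intersections.

\begin{lem}[Counting Crossings]\label{count}
If $M$ has $K$-bounded geodesic combinatorics, then no geodesic has more than $2K$ crossing vectors.
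\end{lem}

The idea is to choose a small step so that each crossing time $s$ is missed by an amount nearly proportional to $s$. The nearest neighbor distances at a crossing can then be read off in the tangent plane.

\begin{proof}
Suppose that $\gamma$ has more. Then there is a compact interval $J$ on which $\gamma'$ is injective, such that
$$S=\{s\in J\mid \gamma(s)=\gamma(t)\text{ for some }t\in J\setminus\{s\}\}$$
has more than $2K$ elements. By transversality $S$ is finite for every such interval, so after enlarging $J$ slightly we may assume that $S$ lies in its interior.

Call distinct $s,t\in S$ \emph{partners} if $\gamma(s)=\gamma(t)$. In that case $c=\langle\gamma'(s),\gamma'(t)\rangle$ lies in $(-1,1)$, and
$$|(s-a)\gamma'(s)-(t-a)\gamma'(t)|^2=2(1-c)\Big(a-\frac{s+t}2\Big)^2+\frac{1+c}2(s-t)^2.$$
This polynomial in $a$ determines $c$, $s+t$ and $|s-t|$, and hence $\{s,t\}$. So for all but finitely many $a$, different pairs of partners give different values. Move the origin of time to such an $a$. The positive function
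$$\rho(s)=\min\{|s\gamma'(s)-t\gamma'(t)| : t\text{ is a partner of }s\}$$
then takes each value at most twice on $S$, so it takes more than $K$ values.

Fix $\epsilon>0$ with $\epsilon|s|<1/4$ for all $s\in S$. By Dirichlet's theorem on simultaneous approximation, there is a sequence of integers $q\to\infty$ along which $qs=n_s+o(1)$ for all $s\in S$, with integers $n_s=n_s(q)$. Set
$$T=\frac1{q-\epsilon},\qquad X=\gamma(J\cap T\BZ).$$
Then $n_sT=s+T(\epsilon s+o(1))$. Fix $s\in S$, take normal coordinates at $\gamma(s)$, and magnify by $1/T$. On bounded sets the metric converges to the Euclidean one, and the points of $X$ converge to the distinct points
$$(\epsilon t+j)\gamma'(t),\qquad j\in\BZ,\quad t=s\text{ or }t\text{ a partner of }s.$$
Those with $j=0$ have norm less than $1/4$, and the others have norm greater than $3/4$. So the nearest neighbor of $\epsilon s\gamma'(s)$ has $j=0$, and
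$$\frac1T\nnd(\gamma(n_sT),X)\longrightarrow\epsilon\rho(s).$$
For large $q$ this gives $|\NND(X)|>K$, a contradiction.
\end{proof}

The next lemma is the heart of the argument.

\begin{lem}[Bounded Visits]\label{visits}
Let $M$ have bounded crossings, and suppose that $\gamma_v$ has a crossing vector or a pair of conjugate points. Then there are a disc $\Sigma\subset SM$ through $v$, transverse to the flow, and an $N\in\BN$ such that no orbit contains more than $N$ points of $\Sigma$.
\end{lem}

\begin{proof}
Choose $\ell$ so that the two times at which the crossing or the conjugate points occur lie in $(-\ell,\ell)$. Let $\nu$ be a unit normal field along $\gamma_v$. The map $(x,y)\mapsto\exp_{\gamma_v(x)}(y\nu(x))$ is a local diffeomorphism near $[-\ell,\ell]\times\{0\}$. In the pulled back metric, the geodesics close to the $x$-axis are graphs of functions $y_w:[-\ell,\ell]\to\BR$, which depend smoothly on the initial data $w=(y_w(0),y_w'(0))$. Identify $w$ with the corresponding unit vector in $SM$. A small round disc $\Sigma$ about $w=0$ is then a transversal through $v$, and the graph of $y_w$ projects to a subsegment $\sigma_w$ of $\gamma_w|_{[-2\ell,2\ell]}$.

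We claim that if $\Sigma$ is small enough, then $\sigma_w$ and $\sigma_{w'}$ have a transverse intersection for all distinct $w,w'\in\Sigma$. When $\sigma_0$ crosses itself, this holds because transverse intersections of arcs in a surface persist under $C^1$-small perturbations.

Suppose instead that $\sigma_0$ has conjugate points. The derivative of $w\mapsto y_w$ at $0$ sends $\xi\in\BR^2$ to the solution $j_\xi$ of the scalar Jacobi equation with initial data $\xi$. By Sturm's separation theorem, every nonzero solution vanishes somewhere in the closed interval between the conjugate times, and it changes sign there. By compactness there is a $c>0$ such that $j_\xi$ takes values above $c$ and below $-c$ on $[-\ell,\ell]$ whenever $|\xi|=1$. If $\Sigma$ is small, the mean value inequality gives
$$|y_w-y_{w'}-j_{w-w'}|\leq c\,|w-w'|\quad\text{on }[-\ell,\ell].$$
So $y_w-y_{w'}$ takes both signs, and the two graphs meet. Being distinct geodesics, they meet transversely. This proves the claim.

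Let $B$ bound the number of crossing vectors of a geodesic, and shrink $\Sigma$ so that successive visits of an orbit to $\Sigma$ are at least some time $\tau>0$ apart. If an orbit contains two or more points of $\Sigma$, then by the claim each of them is within time $2\ell$ of a crossing vector on that orbit. These points are therefore covered by $B$ orbit segments of length $4\ell$, so there are at most $B(1+4\ell/\tau)$ of them.
\end{proof}

\begin{lem}[Local Periodicity]\label{local}
Let $M$ have bounded crossings. If $\phi_L(v)=v$ with $L>0$, and $\gamma_v$ has conjugate points, then $\phi_{mL}=\id$ on a neighborhood of $v$ in $SM$ for some integer $m\geq1$.
\end{lem}

\begin{proof}
Take $\Sigma$ and $N$ from Lemma \ref{visits}, and let $m=N!$. By the implicit function theorem there is a smooth function $\theta$ near $v$ in $\Sigma$, with $\theta(v)=L$, such that $P(w)=\phi_{\theta(w)}(w)$ is a diffeomorphism between neighborhoods of $v$ in $\Sigma$. For $w$ near $v$, the points $w,P(w),\ldots,P^N(w)$ lie on one orbit, so two of them coincide. As $P$ is injective, $P^m(w)=w$.

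Hence $\lambda(w)=\sum_{i=0}^{m-1}\theta(P^i(w))$ is a period of $\gamma_w$, and the curves $t\mapsto\gamma_w(\lambda(w)t)$, $t\in\BR/\BZ$, form a smooth family of closed geodesics. By the first variation formula their length $\lambda(w)$ is constant near $v$, so it equals $mL$. Thus $\phi_{mL}$ fixes a neighborhood of $v$ in $\Sigma$, together with all orbits through that neighborhood.
\end{proof}

\section{Surfaces with Bounded Crossings}\label{surfsec}

We now show that a surface with bounded crossings either has periodic geodesic flow, or has no conjugate points and Euler characteristic zero. The following two results then identify the metric. The second plays the same role in \cite{BS}.

\begin{thm}[Hopf \cite{Ho}]\label{hopf}
A closed surface of Euler characteristic zero without conjugate points is flat.
\end{thm}

\begin{thm}[Gromoll--Grove \cite{GG}, Pries \cite{Pr}]\label{allclosed}
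A metric on $\BS^2$ whose geodesics are all closed is an $SC$-metric. A metric on $\BR\BP^2$ whose geodesics are all closed has constant curvature.
\end{thm}

By Lemma \ref{count}, proving Theorem \ref{cross} also proves Theorem \ref{main}.

\begin{theoremthree}
A closed Riemannian surface with bounded crossings is a flat torus, a round $\BR\BP^2$, or $\BS^2$ with an $SC$-metric.
\end{theoremthree}

\begin{proof}
Let $\tilde M$ be the universal cover of the surface $M$.

\emph{Suppose first that some geodesic has a crossing vector or conjugate points.} We begin by finding a closed geodesic with conjugate points. Let $\Sigma$ be as in Lemma \ref{visits}. By Poincar\'e recurrence for the Liouville measure, the orbit of almost every vector in a flow box around $\Sigma$ visits $\Sigma$ infinitely often. Such an orbit contains only finitely many points of $\Sigma$, so it is periodic. By Fubini's theorem, some $p\in M$ therefore has uncountably many periodic directions. The set
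$$\{tv\mid v\in S_pM,\ t>0,\ \phi_t(v)=v\}\subset T_pM$$
is then uncountable, so one of its points $tv$ is not isolated. Since $\exp_p$ is constant on this set, it is singular at $tv$. Thus $\gamma_v$ is closed and has conjugate points.

By Lemma \ref{local} there is an $L>0$ such that the fixed set of $F=\phi_L$ has nonempty interior $W$. We claim that $W$ is closed. Let $u\in\overline W$. By continuity $F(u)=u$ and $dF_u=\id$. So the normal Jacobi fields along $\gamma_u$ are $L$-periodic, and $\gamma_u(L)$ is conjugate to $\gamma_u(0)$. Applying Lemma \ref{local} again, we get $F^m=\id$ near $u$ for some $m\geq1$. In a chart centered at $u$, put
$$H=\id+F+\cdots+F^{m-1}.$$
Then $H\circ F=H$ near $u$, and $H$ is injective near $u$ because $dH_u=m\cdot\id$. Hence $F=\id$ near $u$, that is, $u\in W$. As $SM$ is connected, $\phi_L=\id$ everywhere.

At time $L$, the geodesics leaving a point of $\tilde M$ all lie in one fiber of $\tilde M\to M$, so by continuity they are all at the same point. None of them minimizes beyond time $L$, and hence $\tilde M$ is compact. Thus $M$ is $\BS^2$ or $\BR\BP^2$, and Theorem \ref{allclosed} applies.

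\emph{Suppose now that no geodesic has a crossing vector or conjugate points.} By the Cartan--Hadamard theorem, the exponential maps of $\tilde M$ are diffeomorphisms. In particular $\tilde M\neq M$. For any deck transformation $g\neq\id$, the vector field $V(x)=\exp_x^{-1}(gx)$ is smooth and nowhere zero. The segment from $x$ to $gx$ projects to a geodesic loop in $M$, which closes up smoothly because there are no crossing vectors. By the first variation formula, the displacement $\dist(x,gx)$ is independent of $x$.

Every conjugate of $g$ has the same constant displacement, so by proper discontinuity $g$ has only finitely many conjugates. Its centralizer $Z$ therefore has finite index in the deck group. The field $V$ descends to the finite cover $\tilde M/Z$ of $M$, which gives $\chi(M)=0$. By Theorem \ref{hopf}, $\tilde M$ is the Euclidean plane. Its isometries of constant displacement are translations, so $M$ is a flat torus.
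\end{proof}

\subsection{Remarks}
The surfaces listed in Theorem \ref{cross} have no crossing vectors at all, and they have bounded geodesic combinatorics by \cite[\S2]{BS}. So for a closed surface the following are equivalent:
\begin{enumerate}
\item it has bounded geodesic combinatorics;
\item it has bounded crossings;
\item no geodesic crosses itself.
\end{enumerate}
Compactness, which is also assumed in \cite[\S4]{BS}, cannot be dropped from Theorem \ref{main}: the Euclidean and hyperbolic planes have $1$-bounded geodesic combinatorics.

The obstacle to the smooth case described in \cite[\S4.1]{BS} is that periods might grow without bound toward the edge of a family of closed geodesics. The argument above never meets it, because a single period $L$ is fixed before the set $W$ is defined.

\end{document}
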